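\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dev}[3]{\langle #1,#2\rangle_{#3}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\Lim}{Lim}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Limit laws without pivoting]{Limit laws on hyperbolic spaces and Teichm\"uller spaces without pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi proved that the displacement and the translation length of a non-elementary random walk on a Gromov hyperbolic space or Teichm\"uller space obey a central limit theorem exactly when the second moment is finite. We give a short proof of this theorem, together with the accompanying laws of the iterated logarithm and geodesic tracking estimates, under the original hypotheses. Pivotal times are replaced by a union bound, in which the steps of the walk are revealed once from the left and once from the right.

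\medskip
\noindent{\bf MSC classes:} 20F67, 30F60, 60F05, 60G50
\end{abstract}

\maketitle

\section{Introduction}

In this paper, $(X,d)$ is either a Gromov hyperbolic space, which need not be proper, separable or geodesic, or the Teichm\"uller space of a hyperbolic surface of finite type. Let $o\in X$ be a basepoint, let $\mu$ be a non-elementary discrete probability measure on the isometry group of $X$, and let $\w_n=g_1\cdots g_n$ be the random walk with step law $\mu$. We write
\[
|g|:=d(o,go),\qquad \tau(g):=\lim_n |g^n|/n
\]
for the displacement and the translation length of an isometry $g$. When $\mu$ has finite first moment, $\lambda:=\lim_n\E|\w_n|/n$ is its escape rate.

The central limit theorem (CLT) for $|\w_n|$ under a second moment condition is due to Benoist and Quint \cite{BQ} for proper hyperbolic spaces and to Horbez \cite{Hor} for Teichm\"uller space. Mathieu and Sisto \cite{MS} showed that such a theorem follows from \emph{deviation inequalities}, that is, from uniform moment bounds on Gromov products along the walk. Choi \cite{Choi} then obtained the four theorems below, which we reprove. The first one compares the two quantities above.

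\begin{theorem}[Logarithmic deviation]\label{thm:log}
If $\mu$ has finite first moment, there is a constant $K$ such that, almost surely,
\[
\limsup_n\frac{|\w_n|-\tau(\w_n)}{\log n}<K .
\]
\end{theorem}

The main result consists of the next two statements.

\begin{theorem}[CLT and law of the iterated logarithm]\label{thm:clt}
If $\mu$ has finite second moment, there is $\sigma\ge0$ such that the following holds for both $D_n=|\w_n|$ and $D_n=\tau(\w_n)$. The variables $(D_n-n\lambda)/\sqrt n$ converge in law to the centered Gaussian of variance $\sigma^2$, and almost surely
\[
\limsup_n\frac{D_n-n\lambda}{\sqrt{2n\log\log n}}=\sigma,\qquad
\liminf_n\frac{D_n-n\lambda}{\sqrt{2n\log\log n}}=-\sigma .
\]
If $\mu$ is non-arithmetic, then $\sigma>0$.
\end{theorem}

\begin{theorem}[Converse of the CLT]\label{thm:conv}
Let $\mu$ have infinite second moment and let $(c_n)$ be any real sequence. Then neither $(|\w_n|-c_n)/\sqrt n$ nor $(\tau(\w_n)-c_n)/\sqrt n$ has a tight subsequence. In particular, neither converges in law.
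\end{theorem}

The last theorem describes the shape of a sample path.

\begin{theorem}[Geodesic tracking]\label{thm:track}
Assume that $X$ is geodesic.
\begin{enumerate}
\item If $\mu$ has finite $p$-th moment for some $p>0$, then almost every sample path admits a quasi-geodesic ray $\gamma$ with $d(\w_no,\gamma)/n^{1/2p}\to0$.
\item If $\mu$ has a finite exponential moment, there is a constant $K$ such that almost every sample path admits a quasi-geodesic ray $\gamma$ with $\limsup_n d(\w_no,\gamma)/\log n<K$.
\end{enumerate}
One can take $\gamma$ to be a geodesic if $X$ is proper, and a $(1,4\delta)$-quasi-geodesic if $X$ is $\delta$-hyperbolic.
\end{theorem}

The proofs in \cite{Choi} are built on Gou\"ezel's pivotal times \cite{Gou}. So are the more concise and more general proofs in \cite{ChoiI,ChoiII}, and P\'eneau's recent deviation estimates for random matrices \cite{Pen}. That method maintains a chain of aligned segments along the walk. It requires a local-to-global theory of alignment, a rule for backtracking when the chain breaks, and an estimate on how far one backtracks.

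Our observation is that the four theorems need no chain. To bound the distance from $o$ to a geodesic $[x,\w_no]$, it is enough to find \emph{one} early step of the walk near that geodesic. A step drawn from a suitable Schottky set is such a step if it passes two tests: it must not point towards $x$, and its inverse must not point towards $\w_no$. The first test fails with probability at most $1/16$ given the earlier steps. The second fails with probability at most $1/16$ given the later steps. Hence, with exponentially high probability, each test is passed by a majority of the first $k$ Schottky steps. Two majorities intersect, however the tests are correlated. The same step also controls $\tau(\w_n)$, by ping-pong.

The passage to limit laws is shortened as well. Theorem~\ref{thm:conv} follows from Bessel's inequality. A single stationary martingale yields the CLT, the law of the iterated logarithm (LIL) and the positivity of $\sigma$, which have three separate proofs in \cite{Choi}. Beyond textbook facts, we quote only Minsky's contraction theorem and the classical CLT and LIL for stationary martingales.

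Several ingredients come from earlier work. Schottky sets, and conditioning on all the other steps, are taken from \cite{BMSS,Gou}. The doubling of the exponent in Corollary~\ref{cor:dom} was found in \cite{MS,Choi}. The bounded correction of the displacement in Proposition~\ref{prop:mart} is a boundary-free form of the centering in \cite{BQ}, and the weak limit taken there follows the idea of Kingman's decomposition \cite{Kin}. Bj\"orklund and Hartnick \cite{BH} used a similar martingale scheme for quasimorphisms. The projection used for Theorem~\ref{thm:conv} is H\'ajek's \cite{Haj}.

Section~\ref{sec:prelim} collects the background and Section~\ref{sec:schottky} constructs the Schottky set. Section~\ref{sec:dev} contains the deviation inequalities and the proofs of Theorems~\ref{thm:log} and~\ref{thm:track}. Theorems~\ref{thm:conv} and~\ref{thm:clt} are proved in Sections~\ref{sec:clt} and~\ref{sec:lil}.

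\section{Preliminaries}\label{sec:prelim}

\subsection{Gromov hyperbolic spaces}

In any metric space, the Gromov product
\[
(x,y)_z:=\tfrac12\,[d(x,z)+d(y,z)-d(x,y)]
\]
is $1$-Lipschitz in each variable. With $|x|:=d(o,x)$, we have
\begin{equation}\label{eq:basic}
|gh|=|g|+|h|-2(g^{-1}o,ho)_o,\qquad |x|=(x,y)_o+(o,y)_x .
\end{equation}
The space is \emph{$\delta$-hyperbolic}, where $\delta>0$, if it satisfies the Gromov inequality
\[
(x,z)_w\ge\min\{(x,y)_w,(y,z)_w\}-\delta\qquad\text{for all }x,y,z,w.
\]
A loxodromic isometry $g$ of such a space has $\tau(g)>0$, and $g^{n}o$, $g^{-n}o$ converge to its two fixed points in the Gromov boundary. Two loxodromics $a,b$ are \emph{independent} if their four fixed points are distinct. Sequences with distinct limits have bounded Gromov products, so in that case there is a constant $E$ with
\begin{equation}\label{eq:indep}
(a^{-m}o,a^no)_o\le E\quad(m,n\ge0),\qquad (a^mo,b^no)_o\le E\quad(m,n\in\Z).
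\end{equation}
See \cite{DSU,Vai} for this background.

To treat all our spaces at once, we use the following notation. If $X$ is geodesic, $\dev xyz$ is the supremum of $d(z,\eta)$ over the geodesics $\eta$ from $x$ to $y$. Otherwise, $\dev xyz:=(x,y)_z$. This quantity is invariant under isometries, symmetric in $x,y$ and $1$-Lipschitz in $z$, and
\[
(x,y)_z\le\dev xyz\le d(y,z).
\]
In a $\delta$-hyperbolic space we also have the standard estimate $\dev xyz\le(x,y)_z+2\delta$.

\subsection{Teichm\"uller space}

With the Teichm\"uller metric, Teichm\"uller space is proper and uniquely geodesic, and the mapping class group acts on it properly discontinuously. Here \emph{loxodromic} means pseudo-Anosov, and two loxodromics are \emph{independent} if they have no common fixed point in the Thurston boundary. In particular, independent $a,b$ satisfy $a^m=b^n$ only for $m=n=0$.

A pseudo-Anosov class $a$ has an \emph{axis} \cite{Bers}: a geodesic $A\colon\R\to X$ with $aA(s)=A(s+\tau(a))$, where $\tau(a)>0$. The axis has compact image in moduli space, so the following theorem applies to it.

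\begin{thm}[{Minsky \cite[Contraction Theorem]{Min}}]\label{thm:minsky}
Let $A$ be a Teichm\"uller geodesic with precompact image in moduli space. There is $\kappa>0$ such that, whenever $d(x,y)\le d(x,A)$, every point of $A$ nearest to $x$ is within $\kappa$ of every point of $A$ nearest to $y$.
\end{thm}

\subsection{Random walks}

The measure $\mu$ is \emph{non-elementary} if the semigroup generated by its countable support contains two independent loxodromics. It is \emph{non-arithmetic} if $\tau$ is non-constant on $\supp\mu^{*n}$ for some $n$. The moments of $\mu$ are those of $|g|$ when $g$ has law $\mu$.

Let $\Gamma$ be the group generated by $\supp\mu$ and let $(g_i)_{i\in\Z}$ be the coordinates of $(\Gamma^\Z,\mu^\Z)$. The shift $T$, given by $g_i\circ T=g_{i+1}$, is ergodic. We set $\cF_n:=\sigma(g_i:i\le n)$ and, for $n\ge0$,
\[
\w_n:=g_1\cdots g_n,\qquad \w_{-n}:=g_0^{-1}g_{-1}^{-1}\cdots g_{-n+1}^{-1}.
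\]
The backward walk $(\w_{-n})_{n\ge0}$ is non-elementary and is independent of the forward walk. For real random variables, $Y\preceq Z$ means that $\Prob(Y>t)\le\Prob(Z>t)$ for every $t$.

\begin{thm}[Billingsley \cite{Bil}, Stout \cite{Sto}]\label{thm:BS}
Let $\xi\in L^2$ be $\cF_1$-measurable with $\E[\xi\mid\cF_0]=0$. Put $\sigma=\|\xi\|_2$ and $M_n=\sum_{i=0}^{n-1}\xi\circ T^i$. Then $M_n/\sqrt n$ converges in law to the centered Gaussian of variance $\sigma^2$, and $\limsup_n M_n/\sqrt{2n\log\log n}=\sigma$ almost surely.
\end{thm}

\section{Schottky sets}\label{sec:schottky}

For a loxodromic $g$ and $x\in X$, let $t_g(x)$ be the least integer $i$ that minimizes $d(x,g^io)$. Since $d(x,g^{t_g(x)}o)\le|x|$ and $|g^i|\ge|i|\tau(g)$, we have
\begin{equation}\label{eq:tg}
t_g(gx)=t_g(x)+1,\qquad (x,g^{t_g(x)}o)_o\ge\tfrac12\,|t_g(x)|\,\tau(g).
\end{equation}
The next lemma provides a coordinate along a loxodromic in both of our geometries.

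\begin{lem}\label{lem:coord}
Let $a,b$ be independent loxodromics. If $X$ is Teichm\"uller space, assume that $o$ lies on the axis of $b$. Then there are $t\colon X\to\R$ and $c>0$ such that:
\begin{enumerate}
\item $t(ax)=t(x)+c$ for all $x$;
\item for each $r>0$ there is $r'>r$ such that $\dev xyo\le r'$ whenever $|t(x)|\le r$ and $|t(y)|>r'$;
\item $t$ is bounded on $\{b^no:n\in\Z\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $X$ is $\delta$-hyperbolic, and take $t=t_a$. Items (1) and (3) follow from \eqref{eq:tg} and \eqref{eq:indep}. For (2), fix an integer $m$ with $m\tau(a)/2>E+2\delta$. If $t(x)\le-m$ and $t(y)\ge m$, then
\[
E\ge(a^{t(x)}o,a^{t(y)}o)_o\ge\min\{(a^{t(x)}o,x)_o,\ (x,y)_o,\ (y,a^{t(y)}o)_o\}-2\delta,
\]
and \eqref{eq:tg} forces $(x,y)_o\le E+2\delta$. We may assume that $r$ is an integer. If $|t(x)|\le r$ and $|t(y)|\ge r+2m$, then one of $a^{\pm(r+m)}$ moves the unordered pair $\{x,y\}$ into the position just treated. Hence $\dev xyo\le E+4\delta+|a^{r+m}|$.

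Now let $X$ be Teichm\"uller space, let $A$ be the axis of $a$, and let $\kappa$ be given by Theorem~\ref{thm:minsky}. Let $t(x)$ be the least $s$ that minimizes $d(x,A(s))$, so that (1) holds. We recall why contraction bounds the projection of a geodesic:
\begin{equation}\label{eq:bgi}
d([x,y],A)\ge2\kappa\quad\Longrightarrow\quad \Delta:=|t(x)-t(y)|\le6\kappa .
\end{equation}
Indeed, $d(x,y)\le d(x,A)+\Delta+d(y,A)$. Thus $[x,y]$ can be cut into an initial piece of length at most $d(x,A)$, a final piece of length at most $d(y,A)$, and at most $\Delta/(2\kappa)+1$ pieces of length at most $2\kappa$. Across each piece, $t$ changes by at most $\kappa$. So $\Delta\le3\kappa+\Delta/2$, which is \eqref{eq:bgi}.

Let $|t(x)|\le r$ and $|t(y)|>r+6\kappa$. By \eqref{eq:bgi}, there is a first point $z\in[x,y]$ with $d(z,A)\le2\kappa$. Either $z=x$ or \eqref{eq:bgi} applies to $[x,z]$. Hence $|t(z)|\le r+6\kappa$ and $|z|\le|A(0)|+r+8\kappa$, which proves (2).

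Finally, $t$ is bounded on bounded sets, and by \eqref{eq:bgi} it is bounded on every ray that stays $2\kappa$ away from $A$. If (3) failed, the axis of $b$ would therefore contain an unbounded set of points within $2\kappa$ of $A$. Then $|a^{-m}b^n|$ would be bounded over infinitely many pairs $(m,n)$. By proper discontinuity, two of these pairs would give the same element $a^{-m}b^n$, contradicting independence.
\end{proof}

\begin{prop}\label{prop:schottky}
Let $a,b$ be independent loxodromics and let $J=\{0,\dots,15\}$. There are an integer $q\ge1$, a constant $C$ and nonempty sets $U_j^\pm\subseteq B_j^\pm\subseteq X$ such that, with
\[
s_j:=b^{jq}\,a^q\,b^{(15-j)q}\qquad(j\in J),
\]
the following hold for each sign $\epsilon\in\{+,-\}$:
\begin{enumerate}
\item[(S1)] the sets $B_j^\epsilon$, $j\in J$, are pairwise disjoint;
\item[(S2)] $\dev xyo\le C$ whenever $x\notin B_j^\epsilon$ and $y\in U_j^\epsilon$;
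\item[(S3)] $s_j(X\setminus U_j^-)\subseteq U_j^+$.
\end{enumerate}
\end{prop}

\begin{proof}
Moving $o$ affects only $C$, so we may apply Lemma~\ref{lem:coord}. Let $r_0>0$ bound $|t|$ on $\{b^no\}$, and put $r_1=r_0'$ and $r_2=r_1'$ in the notation of that lemma. Set
\[
B=\{x:|t(x)|>r_1\},\qquad U=\{x:|t(x)|>r_2\}.
\]
Then $\dev xyo\le r_2$ for $x\notin B$ and $y\in U$. For $y\in B$ we have $(b^no,y)_o\le r_1$ for all $n$, so $|t_b(y)|\le2r_1/\tau(b)$ by \eqref{eq:tg}.

Take $q>\max\{4r_1/\tau(b),\,2r_2/c\}$. The sets $b^{jq}B$, $j\in\Z$, are pairwise disjoint, because their images under $t_b$ are. Also $a^q(X\setminus U)\subseteq U$. It remains to put
\[
U_j^+=b^{jq}U,\quad B_j^+=b^{jq}B,\quad U_j^-=b^{(j-15)q}U,\quad B_j^-=b^{(j-15)q}B
\]
and $C=r_2+\max_{j\in J}|b^{jq}|$.
\end{proof}

Translation lengths will be estimated by a ping-pong lemma that is valid in every metric space.

\begin{lem}\label{lem:pingpong}
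Let $s,w$ be isometries and let $U^\pm$ be nonempty sets with $s(X\setminus U^-)\subseteq U^+$. Suppose that $(w^{-1}o,z)_o\le\rho$ for all $z\in U^+$ and $(wo,z)_o\le\rho$ for all $z\in U^-$. Then $\tau(sw)\ge|w|-2\rho-|s|$.
\end{lem}

\begin{proof}
We may assume that $|w|>2\rho$. For $z\in U^+$,
\[
|wz|=d(w^{-1}o,z)\ge|z|+|w|-2\rho>|z| .
\]
If $wz$ were in $U^-$, we would also have $|z|=d(wo,wz)\ge|wz|+|w|-2\rho>|wz|$. So $wz\notin U^-$. Therefore $swz\in U^+$, and $|swz|\ge|z|+|w|-2\rho-|s|$. Iterating this gives the claim.
\end{proof}

\section{Deviation inequalities}\label{sec:dev}

\subsection{Two majorities}

Choose independent loxodromics $a,b$ in the semigroup generated by $\supp\mu$. After passing to powers, they are spelled by two words of equal length in the alphabet $\supp\mu$. We fix these words and the data of Proposition~\ref{prop:schottky}. The following lemma is our substitute for pivotal times.

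\begin{lem}\label{lem:majority}
Fix $x,y\in X$ and isometries $w_0,\dots,w_k$. Let $j_1,\dots,j_k$ be independent and uniform in $J$. For each $i$, write
\[
w_0s_{j_1}w_1\cdots s_{j_k}w_k=P_i\,s_{j_i}\,Q_i,
\]
where $P_i$ and $Q_i$ are the products of the factors before and after $s_{j_i}$. With probability at least $1-2^{1-k}$, some index $i$ satisfies
\begin{equation}\label{eq:good}
P_i^{-1}x\notin B_{j_i}^+\qquad\text{and}\qquad Q_iy\notin B_{j_i}^- .
\end{equation}
\end{lem}

\begin{proof}
The point $P_i^{-1}x$ depends only on $j_1,\dots,j_{i-1}$. Given these, (S1) shows that at most one value of $j_i$ violates the first condition. Revealing $j_1,j_2,\dots$ in turn, we see that the first condition fails at every index of a given set $I$ with probability at most $16^{-|I|}$. The point $Q_iy$ depends only on $j_{i+1},\dots,j_k$, so revealing $j_k,j_{k-1},\dots$ in turn gives the same bound for the second condition.

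If no index satisfies \eqref{eq:good}, then one of the two conditions fails on a set $I$ with $|I|\ge k/2$. This has probability at most $2\cdot2^k\cdot16^{-k/2}=2^{1-k}$.
\end{proof}

Substituting the words for $a$ and $b$ into the definition of $s_j$ gives sixteen distinct words $W_j$ of a common length $N$. They are rearrangements of each other, so they have the same positive probability under $\mu^N$.

Cut $g_1,g_2,\dots$ into consecutive blocks of length $N$, and call a block a \emph{slot} if it equals some $W_j$. Let $\cG$ be the $\sigma$-algebra that records which blocks are slots and the contents of all the other blocks. Given $\cG$, the slots are filled independently and uniformly with the words $W_j$. Let $\theta_k$ be the time at which the $k$-th slot ends, and put
\[
L_k:=\sum_{i=1}^{\theta_k}|g_i| .
\]
Both $\theta_k$ and $L_k$ are $\cG$-measurable, since rearranging a word does not change this sum. Both sequences have positive i.i.d.\ increments, and $\theta_1/N$ is a geometric random variable.

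\begin{prop}\label{prop:dev}
For all $x\in X$, $n\ge0$ and $k\ge1$,
\begin{align}
\Prob\big(\dev x{\w_no}o>L_k+C\ \big|\ \cG\big)&\le2^{1-k},\label{eq:dev1}\\
\Prob\big(|\w_n|-\tau(\w_n)>4L_k+2C\ \big|\ \cG\big)&\le2^{1-k}.\label{eq:dev2}
\end{align}
\end{prop}

\begin{proof}
If $n<\theta_k$, both quantities are at most $|\w_n|\le L_k$. Assume that $n\ge\theta_k$, and condition also on the contents of the slots after the $k$-th. Then $h:=\w_{\theta_k}^{-1}\w_n$ is fixed, and $\w_{\theta_k}$ is a product as in Lemma~\ref{lem:majority}. We apply the lemma with $y=ho$. For an index satisfying \eqref{eq:good}, we drop the subscripts and write
\[
\w_n=PsQh,\qquad |P|+|s|+|Q|\le L_k .
\]
By (S3) we have $sQy\in U^+$, so (S2) gives $\dev{P^{-1}x}{sQy}o\le C$. In other words, $\dev x{\w_no}{Po}\le C$. This proves \eqref{eq:dev1}.

For \eqref{eq:dev2}, take $x=h^{-1}o$. The isometry $\w_n$ is conjugate to $sw$, where $w=QhP$, and
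\[
d(w^{-1}o,P^{-1}x)=|Q|,\qquad d(wo,Qy)=|P| .
\]
By \eqref{eq:good} and (S2), Lemma~\ref{lem:pingpong} applies with $\rho=C+L_k$. Since $|w|-|s|\ge|h|-L_k\ge|\w_n|-2L_k$, it gives $\tau(\w_n)\ge|\w_n|-4L_k-2C$.
\end{proof}

No moment condition has been used so far. Moments enter through the next statement.

\begin{cor}\label{cor:dom}
There are finite nonnegative random variables $R,R'$ such that, for all $x\in X$ and $m,n\ge0$,
\[
(x,\w_{\pm n}o)_o\preceq R,\qquad |\w_n|-\tau(\w_n)\preceq R,\qquad \dev{\w_{-m}o}{\w_no}o\preceq R' .
\]
They have the following properties.
\begin{enumerate}
\item There is $K_0$ such that $\E\min(R,r)\le K_0\,[1+\E\min(|g_1|,r)]$ for all $r>0$.
\item If $\mu$ has finite $p$-th moment, $p>0$, then $\E R^p$ and $\E (R')^{2p}$ are finite.
\item If $\mu$ has a finite exponential moment, then so does $R'$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\check\cG$ and $\check L_k$ be the corresponding objects for the backward walk, and enlarge $C$ so that it serves both walks. Let $\cH$ be generated by $\cG$ and $\check\cG$. Take a positive integer $\nu$, independent of the steps, with $\Prob(\nu>k)=2^{1-k}$ for $k\ge1$.

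Suppose that $V_k\uparrow\infty$ are $\cH$-measurable and that $\Prob(Y>V_k\mid\cH)\le2^{1-k}$ for all $k\ge1$. Then $Y\preceq V_\nu$. Indeed, on the event that exactly $k$ of the $V_i$ are at most $t$,
\[
\Prob(Y>t\mid\cH)\le\min(1,2^{1-k})=\Prob(\nu>k)=\Prob(V_\nu>t\mid\cH).
\]
By Proposition~\ref{prop:dev}, we can thus take $R=2C+4(L_\nu+\check L_\nu)$.

Now let $Y=\dev{\w_{-m}o}{\w_no}o$. Freezing one walk and applying \eqref{eq:dev1} to the other, we see that both $V_k=C+L_k$ and $V_k=C+\check L_k$ satisfy the hypothesis above. So does their minimum, because $\cH$ determines which one is smaller. We can thus take $R'=C+\min(L_\nu,\check L_\nu)$.

It remains to estimate $L_\nu$; the same estimates hold for $\check L_\nu$. The time $\Theta=\theta_\nu$ has an exponential tail, since $\E e^{c\theta_k}=(\E e^{c\theta_1})^k$ and $\E e^{c\theta_1}<2$ for small $c>0$. Moreover,
\[
L_\nu=\sum_{i\ge1}|g_i|\,1_{\{\Theta\ge i\}},
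\]
and the event $\{\Theta\ge i\}$ is determined by $\nu,g_1,\dots,g_{i-1}$, so it is independent of $g_i$. For the subadditive functions $f(t)=\min(t,r)$ and $f(t)=t^p$ with $p\le1$, this gives $\E f(L_\nu)\le\E\Theta\cdot\E f(|g_1|)$. For $p\ge1$, it gives
\[
\|L_\nu\|_p\le(\E|g_1|^p)^{1/p}\sum_i\Prob(\Theta\ge i)^{1/p}.
\]
This proves (1) and the assertion on $R$ in (2).

In particular, $\E L_1^p<\infty$ under the hypothesis of (2). As $L_k$ is a sum of $k$ copies of $L_1$, we have $\E L_k^p\le k^{p+1}\E L_1^p$. The two walks are independent, so
\[
\E\min(L_\nu,\check L_\nu)^{2p}\le\sum_k2^{1-k}\,\E L_k^p\ \E\check L_k^p<\infty .
\]
Finally, the Cauchy--Schwarz inequality gives
\[
\E e^{cL_\nu}\le\sum_n\Prob(\Theta=n)^{1/2}\,(\E e^{2c|g_1|})^{n/2},
\]
which is finite for small $c>0$ under the hypothesis of (3).
\end{proof}

\subsection{First consequences}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
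Apply \eqref{eq:dev2} with $k=k_n:=\lceil2\log_2n\rceil$. By the Borel--Cantelli lemma, almost surely $|\w_n|-\tau(\w_n)\le4L_{k_n}+2C$ for all large $n$. By the strong law of large numbers, $L_k/k\to\E L_1<\infty$.
\end{proof}

The rest of this section concerns Theorem~\ref{thm:track} and is not needed for Theorems~\ref{thm:clt} and~\ref{thm:conv}. When $X$ is Teichm\"uller space, we put $\delta=1$ in what follows.

\begin{lem}\label{lem:escape}
There are deterministic times $n_1<n_2<\cdots$ such that the points $x_j=\w_{n_j}o$ almost surely satisfy $|x_j|\to\infty$ and, if $X$ is hyperbolic, $(x_i,x_j)_o\to\infty$ as $i,j\to\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:basic}, for $m\le n$ we have
\begin{equation}\label{eq:escape}
|\w_n|\ge(\w_mo,\w_no)_o=|\w_m|-(\w_m^{-1}o,\,\w_m^{-1}\w_no)_o .
\end{equation}
Given $\cF_m$, the last Gromov product is dominated by $R$. The steps almost surely spell arbitrarily high powers of $a$, so the walk is unbounded. Taking for $m$ the first time with $|\w_m|>2r$, we obtain
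\[
\limsup_n\Prob(|\w_n|\le r)\le\Prob(R>r).
\]
The left side is nondecreasing in $r$ and the right side tends to $0$. Hence $|\w_n|\to\infty$ in probability.

By \eqref{eq:escape} again, $(\w_mo,\w_no)_o\to\infty$ in probability as $m\to\infty$, uniformly in $n\ge m$. So we can choose $n_j$ with $\Prob((x_j,x_{j+1})_o<j\delta)\le2^{-j}$. Almost surely, $|x_j|\ge(x_j,x_{j+1})_o\ge j\delta$ for all large $j$. If $X$ is hyperbolic, the Gromov inequality and induction on $j-i$ give $(x_i,x_j)_o\ge(i-1)\delta$ for all large $i<j$.
\end{proof}

\begin{lem}\label{lem:ray}
Let $X$ be geodesic and let $(x_j)$ be a sequence with the two properties in Lemma~\ref{lem:escape}. After passing to a subsequence, there is a ray $\gamma$ from $o$ such that
\[
d(y,\gamma)\le2\liminf_j\,\dev o{x_j}y+4\delta\qquad\text{for all }y\in X.
\]
It is a geodesic if $X$ is proper, and a $(1,4\delta)$-quasi-geodesic otherwise.
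\end{lem}

\begin{proof}
If $X$ is proper, let $\gamma$ be a locally uniform limit of a subsequence of geodesics $[o,x_j]$. Along this subsequence, $d(y,[o,x_j])\to d(y,\gamma)$.

Otherwise $X$ is hyperbolic. For $t\ge0$, choose $i$ with $(x_i,x_j)_o\ge t$ for all $j\ge i$, and let $\gamma(t)$ be the point at distance $t$ from $o$ on a geodesic $[o,x_i]$. Then $(\gamma(t),x_j)_o\ge t-\delta$ for large $j$. For $s\le t$ this gives $(\gamma(s),\gamma(t))_o\ge s-2\delta$, and so
\[
t-s\le d(\gamma(s),\gamma(t))\le t-s+4\delta .
\]
For $t=|y|$ and large $j$ it gives $(y,\gamma(t))_o\ge(y,x_j)_o-2\delta$. By \eqref{eq:basic}, this means that $d(y,\gamma(t))\le2(o,x_j)_y+4\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:track}]
We first choose a function $f$ with $\sum_k\Prob(R'>f(k))<\infty$, using Corollary~\ref{cor:dom}. In case (2), a large multiple of $\log k$ will do. In case (1), the sum converges for $f(k)=\varepsilon k^{1/2p}$ and every $\varepsilon>0$, so a diagonal argument gives such an $f$ with $f(k)/k^{1/2p}\to0$. Let
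\[
N_n:=\#\{1\le k\le n:\dev o{\w_no}{\w_ko}>f(k)\}.
\]
By stationarity, $\dev o{\w_no}{\w_ko}\preceq R'$. Hence $\sup_n\E N_n<\infty$.

Let $n_j$ be as in Lemma~\ref{lem:escape}. By Fatou's lemma, almost every sample path has a subsequence of $(n_j)$ along which $N_{n_j}$ is bounded, say by $N_*$. Apply Lemma~\ref{lem:ray} to this subsequence. Every $k\ge1$ with $d(\w_ko,\gamma)>2f(k)+4\delta$ is counted in $N_{n_j}$ for all large $j$ in the resulting subsequence. There are therefore at most $N_*$ such $k$.
\end{proof}

\section{Central limit theorems}\label{sec:clt}

\subsection{The converse}

A step $g_i$ adds roughly $|g_i|$ to the displacement, whatever the other steps are. Bessel's inequality sums the squares of these $n$ effects. We truncate throughout, since no moment is available.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By Corollary~\ref{cor:dom}, the differences $|\w_n|-\tau(\w_n)$ are tight, so it is enough to consider $|\w_n|$. Suppose that $(|\w_n|-c_n)/\sqrt n$ is tight along an infinite set of integers $n$, to which we restrict. There is $\Lambda>0$ such that, with $r=\Lambda\sqrt n$,
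\[
\Prob\big(\big||\w_n|-c_n\big|\le r/2\big)\ge3/4 .
\]
Define
\[
\phi(t)=\max\{-2r,\min(t-c_n,2r)\},\qquad F=\phi(|\w_n|),\qquad Y_i=\min(|g_i|,r).
\]
We will bound $\|Y_1\|_2$ independently of $n$. Since $r\to\infty$, this forces $\E|g_1|^2<\infty$.

Fix $1\le i\le n$ and write $\w_n=Pg_iQ$ with $P=\w_{i-1}$. The variable $Z=|P|+|Q|$ is independent of $g_i$. By \eqref{eq:basic},
\[
|\w_n|=Z+|g_i|-\Delta,\qquad \Delta:=2(P^{-1}o,g_iQo)_o+2(g_i^{-1}o,Qo)_o\ge0 .
\]
Here $P^{-1}$ has the law of $\w_{-(i-1)}$ and is independent of $(g_i,Q)$, while $Q$ has the law of $\w_{n-i}$ and is independent of $g_i$. So, given $g_i$, each of the two Gromov products is dominated by $R$.

This has two consequences. First, $|\w_n|-Z$ is tight uniformly in $i$ and $n$, so that $\Prob(|Z-c_n|\le r)\ge1/2$ for all $i$ once $n$ is large. Second, Corollary~\ref{cor:dom}(1) gives
\[
\E[\min(\Delta,4r)\mid g_i]\le8\,\E\min(R,r)\le8K_0(1+\E Y_1).
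\]

The function $\phi$ is nondecreasing and $1$-Lipschitz, takes values in $[-2r,2r]$, and has slope $1$ on $[c_n-2r,c_n+2r]$. Hence
\[
Y_i\,1_{\{|Z-c_n|\le r\}}-\min(\Delta,4r)\ \le\ F-\phi(Z)\ \le\ 4Y_i .
\]
Take the conditional expectation of the left inequality given $g_i$, and the expectation of the right one. With $K_1=8K_0+4$ and $F_i=\E[F\mid g_i]-\E F$, we obtain
\begin{equation}\label{eq:influence}
0\le\tfrac12Y_i\le F_i+K_1(1+\E Y_1).
\end{equation}

The variable $F_i$ is the orthogonal projection of $F$ onto the space of centered $L^2$ functions of $g_i$, and these $n$ spaces are mutually orthogonal. By Bessel's inequality,
\[
\sum_{i=1}^n\|F_i\|_2^2\le\|F\|_2^2\le4r^2=4\Lambda^2n .
\]
Thus $\|F_i\|_2\le2\Lambda$ for some $i$, and \eqref{eq:influence} yields
\[
\|Y_1\|_2\le4\Lambda+2K_1(1+\E Y_1).
\]
Finally, $\E Y_1\le t+\Prob(|g_1|>t)^{1/2}\|Y_1\|_2$ for every $t>0$. Choose $t$, independent of $n$, with $2K_1\Prob(|g_1|>t)^{1/2}\le1/2$. Then $\|Y_1\|_2\le8\Lambda+4K_1(1+t)$, as required.
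\end{proof}

\subsection{Convergence to a Gaussian law}

Fix a Banach limit $\Lim$, that is, a positive shift-invariant linear functional on bounded real sequences that extends the usual limit. For a bounded sequence $(f_m)$ in $L^2$, define $\Lim_mf_m\in L^2$ by
\[
\E\big[(\Lim_mf_m)\,f\big]=\Lim_m\E[f_mf]\qquad(f\in L^2).
\]
This operation is linear and shift-invariant, and it commutes with bounded operators. By the Hahn--Banach theorem, $\Lim_mf_m$ lies in every closed convex set that contains all the $f_m$.

\begin{prop}\label{prop:mart}
Suppose that $\mu$ has finite second moment. There are a function $\xi$ as in Theorem~\ref{thm:BS} and a constant $K_2$ such that the errors $e_n:=|\w_n|-n\lambda-M_n$ satisfy, for every $n\ge1$,
\begin{equation}\label{eq:error}
\|e_n\|_4\le K_2,\qquad \E\big[\,|e_n|\ \big|\ g_1,\dots,g_n\big]\le K_2\quad\text{a.s.}
\end{equation}
\end{prop}

\begin{proof}
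We first correct the displacement by a bounded function, so that its mean increment becomes constant. Let $K=2\E R$. For $g\in\Gamma$, put
\[
u_n(g)=\E|g\w_n|-\E|\w_n|=|g|-2\,\E(g^{-1}o,\w_no)_o,\qquad u(g)=\Lim_nu_n(g).
\]
By Corollary~\ref{cor:dom}, both $u_n(g)$ and $u(g)$ lie in $[\,|g|-K,|g|\,]$. We have
\[
\sum_h\mu(h)\,u_n(gh)=u_{n+1}(g)+\big(\E|\w_{n+1}|-\E|\w_n|\big),
\]
and the series converges uniformly in $n$ because $\mu$ has finite first moment. Applying $\Lim$, we find a constant $\lambda'$ such that
\begin{equation}\label{eq:harmonic}
\sum_h\mu(h)\,u(gh)=u(g)+\lambda'\qquad(g\in\Gamma).
\end{equation}
Then $\E u(\w_n)=n\lambda'$, and so $\lambda'=\lambda$.

Next we make the increments stationary. Let $h_m=\w_{-m}^{-1}=g_{-m+1}\cdots g_0$ and
\[
\xi_m=u(h_mg_1)-u(h_m)-\lambda .
\]
Since $|\xi_m|\le|g_1|+K+\lambda$, we can define $\xi=\Lim_m\xi_m\in L^2$. Each $\xi_m$ is $\cF_1$-measurable, and $\E[\xi_m\mid\cF_0]=0$ by \eqref{eq:harmonic}. Both properties pass to $\xi$.

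As $h_{m+i}\circ T^i=h_m\w_i$, shift invariance gives
\[
\xi\circ T^i=\Lim_m\,(\xi_{m+i}\circ T^i)=\Lim_m\big[u(h_m\w_{i+1})-u(h_m\w_i)-\lambda\big].
\]
Summing over $0\le i<n$, we obtain
\[
e_n=\Lim_me_{m,n},\qquad e_{m,n}:=|\w_n|+u(h_m)-u(h_m\w_n).
\]
By \eqref{eq:basic}, $|e_{m,n}|\le K+2(\w_{-m}o,\w_no)_o$. Corollary~\ref{cor:dom} now gives
\[
\|e_{m,n}\|_4\le K+2\|R'\|_4<\infty,\qquad \E\big[\,|e_{m,n}|\ \big|\ g_1,\dots,g_n\big]\le2K .
\]
For fixed $n$, each of these bounds defines a closed convex subset of $L^2$. Hence they hold for $e_n$ too.
\end{proof}

\begin{proof}[Proof of the CLT in Theorem~\ref{thm:clt}]
Let $\sigma=\|\xi\|_2$. By \eqref{eq:error}, $\sum_n\E(e_n/\sqrt n)^4<\infty$, so $e_n/\sqrt n\to0$ almost surely. Together with Theorem~\ref{thm:log}, this shows that
\begin{equation}\label{eq:approx}
\frac{D_n-n\lambda-M_n}{\sqrt n}\longrightarrow0\quad\text{a.s.}
\end{equation}
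for both choices of $D_n$. Convergence in law now follows from Theorem~\ref{thm:BS}.

Suppose that $\sigma=0$. Then $e_n=|\w_n|-n\lambda$ is a function of $g_1,\dots,g_n$, and the second bound in \eqref{eq:error} says that $\big||g|-n\lambda\big|\le K_2$ for all $n$ and all $g\in\supp\mu^{*n}$. Applying this to $g^k\in\supp\mu^{*kn}$ and letting $k\to\infty$, we get $\tau(g)=n\lambda$. Thus $\tau$ is constant on each $\supp\mu^{*n}$, which is impossible for non-arithmetic $\mu$.
\end{proof}

\section{Law of the iterated logarithm}\label{sec:lil}

Because \eqref{eq:approx} holds almost surely, no further estimate is needed.

\begin{proof}[Proof of the LIL in Theorem~\ref{thm:clt}]
Theorem~\ref{thm:BS}, applied to $\xi$ and to $-\xi$, shows that $M_n/\sqrt{2n\log\log n}$ almost surely has upper limit $\sigma$ and lower limit $-\sigma$. By \eqref{eq:approx}, we may replace $M_n$ with $D_n-n\lambda$.
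\end{proof}

\section{Discussion \& further questions}

The proofs of Theorems~\ref{thm:log}, \ref{thm:clt} and~\ref{thm:conv} use the geometry of $X$ only through Proposition~\ref{prop:schottky}. They therefore apply to a random walk on any metric space, provided that its conclusion holds for two distinct elements $a,b$ of some $\supp\mu^{*n}$.

Pivotal times do carry information that our argument does not provide. Lemma~\ref{lem:majority} says nothing about the order in which the good Schottky steps appear along a geodesic, and Proposition~\ref{prop:dev} concerns one time $n$ rather than all later times at once. The four theorems need neither refinement, but the ordering is central to Gou\"ezel's proof of linear escape with exponential bounds and no moment condition \cite{Gou}. It would be interesting to know whether that theorem also has a proof by a direct union bound.

\end{document}
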